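\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\renewcommand{\theclaim}{\arabic{claim}}
\newenvironment{cproof}{\begin{proof}[Proof of claim]}{\end{proof}}
\newcommand{\bal}{\mathcal B}
\newcommand{\tri}{\mathcal T}

\title{A short proof of the structure theorem for\\ tangled biased graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Pivotto determined the structure of the biased graphs in which every two unbalanced cycles share a vertex, extending theorems of Lov\'asz for graphs and of Slilaty for signed graphs. We give a shorter proof of their theorem. Apart from textbook graph theory, it uses only the two paths theorem and the theorem of Lov\'asz, both of which the original proof also uses. It shows in addition that two of the listed outcomes can be dropped, and that a third is needed only for graphs with at most nine vertices.
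\end{abstract}

\section{Introduction}

A \emph{biased graph} $\Omega=(G,\bal)$ consists of a finite graph $G$ and a set $\bal$ of its cycles, called \emph{balanced}, subject to the \emph{theta property}: no theta subgraph has exactly two of its three cycles in $\bal$. A subgraph is \emph{balanced} if all its cycles are. Here \emph{disjoint} always means vertex-disjoint. The notion is due to Zaslavsky~\cite{Z1}. He showed that the frame matroid and the lift matroid of $\Omega$ coincide exactly when no two unbalanced cycles are disjoint, and he asked for a description of these biased graphs~\cite[Problem 3.5]{Z2}.

The condition holds trivially if there is a \emph{blocking vertex}, that is, a vertex lying on all unbalanced cycles. We call $\Omega$ \emph{tangled} if it is unbalanced and has neither a blocking vertex nor two disjoint unbalanced cycles. Nothing is lost by assuming that $\Omega$ is \emph{simple}, meaning that all its balanced cycles have length at least three.

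The case $\bal=\emptyset$ goes back to Lov\'asz. We need his result only for simple graphs.

\begin{theorem}[Lov\'asz~\cite{Lov}; see also~\cite{Bol}]\label{thm:lovasz}
A simple graph of minimum degree at least three without two disjoint cycles is $K_5$, a wheel, or a graph $K_{3,p}$ with a (possibly empty) set of edges added inside its class of size three.
\end{theorem}

In a \emph{signed graph} $(G,\Sigma)$, where $\Sigma\subseteq E(G)$, the balanced cycles are those with an even number of edges in $\Sigma$. It is \emph{projective planar} if $G$ has an embedding in the projective plane whose contractible cycles are precisely the balanced ones. The sums in the next two statements are defined in Section~\ref{sec:separations}.

\begin{theorem}[Slilaty~\cite{Sli}]\label{thm:slilaty}
A simple connected tangled signed graph that is neither projective planar nor $(K_5,E(K_5))$ decomposes as a $1$-, $2$- or $3$-sum with one tangled summand and one balanced summand, the latter on at least $2$, $3$ or $5$ vertices respectively.
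\end{theorem}

Kawarabayashi and Ozeki~\cite{KO} gave a short proof of the corresponding result for odd cycles in internally $4$-connected graphs. We use neither their result nor Theorem~\ref{thm:slilaty}. Our subject is the answer to Zaslavsky's question in general.

\begin{theorem}[Chen and Pivotto~\cite{CP}]\label{thm:main}
Every simple connected tangled biased graph $\Omega=(G,\bal)$ satisfies one of the following.
\begin{itemize}
\item[(T1)] $\Omega$ is (a) a projective planar signed graph, (b) a generalised wheel, (c) a criss-cross, (d) a fat triangle, (e) projective planar with a special vertex, (f) projective planar with a special pair, (g) projective planar with a special triple, or (h) a tricoloured graph.
\item[(T2)] $G$ is $K_5$, possibly with further edges parallel to one of its edges.
\item[(T3)] For some $t\in\{1,2,3\}$, $\Omega$ is a $t$-sum of a tangled biased graph and a balanced signed graph on at least $t+1$ vertices.
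\end{itemize}
\end{theorem}

We prove a little more: \emph{the theorem remains true when (T1e) and (T1g) are deleted and (T1h) is restricted to graphs with at most nine vertices.}

From~\cite{CP} we keep the central plan, which is to apply the two paths theorem to a maximal $2$-connected balanced subgraph; compare also~\cite{KO}. Other borrowings are noted where they occur. The savings come from four changes.
\begin{itemize}
\item If two vertices meet all unbalanced cycles, we split them and apply the two paths theorem directly. Doing this first removes parallel edges and most degenerate cases from the rest of the proof.
\item One rerouting argument, Lemma~\ref{lem:flat}, replaces the theory of $3$-planar graphs that~\cite{CP} imports and extends.
\item A $\Delta$--$Y$ exchange reduces the tricoloured graphs to Theorem~\ref{thm:lovasz}. This replaces the case analysis in~\cite[Lemma 6.1]{CP}.
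\item Once the graph is embedded in the projective plane, its unbalanced faces leave two cases, and both lead back to earlier lemmas. This replaces most of~\cite[Section 7]{CP}.
\end{itemize}

Sections~\ref{sec:definitions} and~\ref{sec:structures} contain the definitions, and Section~\ref{sec:linkages} the results on linkages. Section~\ref{sec:separations} treats small separations and blocking pairs. In Section~\ref{sec:balanced} we find a planar spanning balanced subgraph, and in Section~\ref{sec:proof} we finish the proof.

\section{Basic definitions}\label{sec:definitions}

A graph is \emph{$k$-connected} if it has more than $k$ vertices and no set of fewer than $k$ vertices disconnects it. For a vertex set $S$, we write $N(S)$ for the set of its neighbours outside $S$, and $G_S$ for the subgraph formed by the edges with an end in $S$. We call $S$ \emph{connected} if $G[S]$ is. In a connected graph, two disjoint nonempty connected sets always extend to a partition of the vertex set into two connected sets. A \emph{blocking pair} is a set of two vertices meeting all unbalanced cycles.

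An \emph{ear} of a subgraph $H$ is a path with two distinct ends in $H$ that has no edge and no other vertex in $H$. The \emph{bias} of a cycle records whether it is balanced. The following fact is standard; see~\cite{Z1}.

\begin{lemma}\label{lem:ear}
If $P$ is an ear of a balanced subgraph $H$, then all cycles of $H\cup P$ containing $P$ have the same bias.
\end{lemma}
\begin{proof}
Let $Q\ne Q'$ be paths of $H$ from one end of $P$ to the other. Suppose $Q'$ first leaves $Q$ at $u$ and next meets it at $v$. The cycle $Q[u,v]\cup Q'[u,v]$ is balanced. So replacing $Q[u,v]$ by $Q'[u,v]$ preserves the bias of $P\cup Q$, and it lengthens the common initial segment of $Q$ and $Q'$. Repeat.
\end{proof}

We call the ear \emph{balanced} or \emph{unbalanced} accordingly.

Suppose $G[S]$ is connected and balanced, and let $x\notin S$. Two edges from $x$ to $S$ are \emph{equivalent} if they are equal or form a balanced cycle with a path of $G[S]$. Adding edges one at a time and using Lemma~\ref{lem:ear}, we see that this is an equivalence relation, and that $G[S]$ stays balanced when we add at most one class at each vertex outside $S$. We speak of the \emph{classes} of $x$ to $S$.

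\section{Tangled structures}\label{sec:structures}

These are the definitions of~\cite{CP}, except that we omit those for (T1e) and (T1g), which will not arise. We say that $(H,(X_1,\dots,X_k))$ is \emph{planar} if $H$ has a plane drawing in which the vertices of $X_1$, then those of $X_2$, and so on, occur in circular order on one face. The last vertex of one set may be the first of the next. Biases not specified below are restricted only by the theta property.

\subsection{Generalised wheels}
There is a vertex $w$ such that $G-w$ is a ring of balanced graphs $G_1,\dots,G_k$, with $k\ge2$, each $2$-connected or a single edge. Here $G_i$ meets the rest of the ring in $z_{i-1}$ and $z_i$, and $z_1,\dots,z_k=z_0$ are distinct. The cycles that go around the ring are unbalanced. If $G_i$ is not an edge, the neighbours of $w$ in $G_i-\{z_{i-1},z_i\}$ are partitioned into nonempty sets $X_i,Y_i$ with $(G_i,(z_{i-1},X_i,z_i,Y_i))$ planar. A cycle consisting of two edges from $w$ to $X_i\cup Y_i$ and a path of $G_i$ is unbalanced exactly when one of these edges ends in $X_i$ and the other in $Y_i$.

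\subsection{Criss-cross}
Let $H$ be balanced and $2$-connected, with $(H,(u_1,u_2,u_3,u_4))$ planar. Add edges $u_1u_3$ and $u_2u_4$, and a vertex $w$ with one edge to each $u_i$. All ears of $H$ are unbalanced, and the triangles $wu_1u_3$ and $wu_2u_4$ are balanced.

\subsection{Fat triangles}
Choose three vertices of a balanced graph $H$ and add at least one edge between each two of them. Every added edge is an unbalanced ear of $H$.

\subsection{Projective planar with a special pair}
Let $H$ be balanced, with $(H,(x,y,X,Y))$ planar and $|X\cap Y|\le1$. Add a set $F_x$ of edges, one from $x$ to each vertex of $X$, and likewise a set $F_y$ from $y$ to $Y$. Add also any number of edges $xy$, each an unbalanced ear of $H$. A cycle with exactly two edges outside $H$ is balanced if both are in $F_x$ or both are in $F_y$.

\subsection{Tricoloured graphs}
Let $H$ be a $2$-connected ring of connected graphs $H_1,\dots,H_6$, consecutive ones sharing one vertex. Some $H_i$ may be single vertices, and indices are modulo $6$. Let $I$ be $\{1,2,3\}$ or $\{1,3,5\}$. For $i\in I$ choose distinct vertices $x_i\in V(H_i)$ and sets $Y_i\subseteq V(H_{i+3})$, at most one of them empty, such that $(H,(x_1,x_2,x_3,Y_1,Y_2,Y_3))$ or $(H,(x_1,Y_5,x_3,Y_1,x_5,Y_3))$, respectively, is planar. Add the edge sets $E_i=\{x_iy:y\in Y_i\}$. Each $H_{i+3}\cup E_i$ is balanced. For distinct $i,j\in I$, every cycle made of one edge of $E_i$, one edge of $E_j$ and edges of $H_i\cup H_j\cup H_{i+3}\cup H_{j+3}$ is unbalanced.

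\section{Linkages}\label{sec:linkages}

We use the two paths theorem of Seymour~\cite{Sey} and Thomassen~\cite{Tho} in the form given by Robertson and Seymour~\cite{RS}; see also~\cite[Theorem 6.1]{FKMPW}.

\begin{theorem}\label{thm:2paths}
Let $T$ be a cyclically ordered set of vertices of a graph. Suppose that every nonempty vertex set disjoint from $T$ has at least four neighbours, and that there are no two disjoint paths with alternating ends in $T$ and no other vertices in $T$. Then the graph can be drawn in a closed disc with $T$ on the boundary in the given order.
\end{theorem}

For the rest of this section $H$ is a $2$-connected graph. Two disjoint pairs of vertices are \emph{linked} if $H$ has two disjoint paths, one joining each pair. Parts (b) and (c) below are Lemmas 4.6 and 4.7 of~\cite{CP}, here with elementary proofs.

\begin{lemma}\label{lem:link}
\begin{itemize}
\item[(a)] Of the three ways to split four vertices into pairs, at least two are linked.
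\item[(b)] Let $Z\subseteq V(H)-\{x,y\}$ with $|Z|\ge3$. If no pair from $Z$ is linked with $\{x,y\}$, then the vertices of $Z$ lie in distinct components of $H-\{x,y\}$.
\item[(c)] If $|X|,|Y|\ge3$ and $|X\cup Y|\ge4$, then some pair from $X$ is linked with some pair from $Y$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Given any splitting, two disjoint paths from one pair to the other link one of the other two splittings.

(b) Suppose a component $K$ contains two vertices of $Z$. Then every $(x,y)$-path meets $K$, so $K$ is the only component. Extend the interiors of two internally disjoint $(x,y)$-paths to a partition of $V(K)$ into two connected sets. One of these contains two vertices of $Z$, and this pair is linked with $\{x,y\}$.

(c) We may assume that $X$ and $Y$ are distinct triples. If $|X\cap Y|=2$, take two disjoint paths from $X\cap Y$ to the other two vertices. Otherwise let $X=\{x_1,x_2,x_3\}$ with $x_1,x_2\notin Y$. By (b) we may assume that $Y$ meets three components of $H-\{x_1,x_2\}$. Two of them avoid $x_3$. Join their vertices of $Y$ through $x_2$, and join $x_3$ to $x_1$ through its own component.
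\end{proof}

Let $W$ be a cyclically ordered set of vertices. A \emph{$W$-cycle} is a cycle passing through $W$ in this order. Its \emph{gaps} are its closed arcs between consecutive vertices of $W$. We call $W$ \emph{flat} if $|W|\ge4$, there is a $W$-cycle, and no two disjoint paths have alternating ends in $W$.

A \emph{foot} of a vertex $t$ on a cycle $C$ is the first vertex in $C$ of a path starting at $t$. Thus if $t\in V(C)$, its only foot is $t$. Otherwise $t$ lies on an ear of $C$, and both ends of that ear are feet. A vertex $t\in W$ is \emph{pinned in $W$} if, on every $(W-t)$-cycle, all feet of $t$ lie in the gap between the predecessor and the successor of $t$.

\begin{lemma}\label{lem:flat}
Suppose there is a $W'$-cycle, and $W\subseteq W'$ is flat in the induced order. Suppose that each vertex of $W'-W$ is pinned in $W'$, and that each interval of $W'$ with two vertices of $W'-W$ contains two vertices of $W$. Then $W'$ is flat.
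\end{lemma}
\begin{proof}
Suppose $P$ and $Q$ are disjoint paths with alternating ends in $W'$. Choose a $W'$-cycle $C$ with as few edges outside $P\cup Q$ as possible. Draw $C$ as a circle, and draw its ears in $P\cup Q$ as chords. The curves representing $P$ and $Q$ must meet. So there are ears $P'\subseteq P$ with ends $p,q$ and $Q'\subseteq Q$ with ends $r,s$ such that $p,r,q,s$ occur on $C$ in this order. Write $[a,b]$ and $(a,b)$ for the closed and open arcs of $C$ from $a$ to $b$ in this direction, and set
\[
C_1=P'\cup[q,p],\qquad C_2=P'\cup[r,q]\cup Q'\cup[s,p].
\]
Both cycles omit the edges of $[p,r]$, one of which is outside $P\cup Q$. Hence neither is a $W'$-cycle.

Call a set \emph{spread} if (i) it meets $(p,q)$, (ii) it has two vertices in $(p,s)$, and the same holds after every cyclic shift of $p,r,q,s$. The arguments below apply to all shifts. The set $W'$ satisfies (i), since $C_1$ is not a $W'$-cycle. If it failed (ii), then by (i) its only vertex in $(p,s)$ would lie in $(r,q)$, and $C_2$ would be a $W'$-cycle. So $W'$ is spread.

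We show that $W$ is spread too. If $W$ misses $(p,q)$, then this arc contains exactly one vertex $t$ of $W'$. Now $s$ is a foot of $t$ on the $(W'-t)$-cycle $C_1$. As $t$ is pinned, $s$ lies in the gap containing $P'$. So $t$ is the only vertex of $W'$ in $(p,s)$, or the only one in $(s,q)$, contrary to (ii) for $W'$.

Next suppose $W$ has just one vertex $v$ in $(p,s)$. By (i), $v\in(r,q)$. The arc $(p,s)$ contains exactly one other vertex $t$ of $W'$, and by symmetry $t\in(p,v)$. On the $(W'-t)$-cycle $C_2$, either $t$ or $r$ is a foot of $t$. But $C_2$ traverses $[r,q]$ backwards, so this foot lies strictly inside the gap following $v$. This is impossible, as $t$ is pinned in the gap preceding $v$.

Since $W$ is spread and $|W|\ge4$, Hall's theorem gives four distinct vertices of $W$, one in each of the arcs $(s,r),(p,q),(r,s),(q,p)$. Join $p,r,q,s$ to them along these respective arcs. If two of the connecting paths overlap, exchange their targets; this makes all four disjoint. They extend $P'$ and $Q'$ to disjoint paths with alternating ends in $W$, a contradiction.
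\end{proof}

\section{Small separations and blocking pairs}\label{sec:separations}

From now on $\Omega=(G,\bal)$ is simple, connected and tangled. It has no loops, since the end of an unbalanced loop would be a blocking vertex.

Let $\Omega_1$ and $\Omega_2$ be biased graphs with more than $t$ vertices each, where $t\le 3$ and $\Omega_2$ is balanced. Suppose they intersect in a balanced $K_t$ with edge set $F$. Their \emph{$t$-sum} is their union with $F$ deleted. A cycle within one summand keeps its bias. Any other cycle is the union of a path $P_1$ of $\Omega_1$ and a path of $\Omega_2$; it gets the bias of the cycle formed by $P_1$ and one edge of $F$.

A \emph{pocket} is a nonempty vertex set $S$ such that $|N(S)|\le3$ and $G_S$ is balanced.

\begin{lemma}\label{lem:pocket}
If $\Omega$ has a pocket or at most three vertices, then it is a fat triangle or satisfies (T3).
\end{lemma}
\begin{proof}
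Suppose first that, for some balanced subgraph $H$, the edges outside $H$ have at most three ends altogether. Take $H$ maximal, so that these edges are unbalanced ears. No vertex meets all of them, so $\Omega$ is a fat triangle. We may therefore assume that there is a connected pocket $S$ with $S\cup N(S)\ne V(G)$.

Let $F$ be the edge set of a new complete graph on $N(S)$. Let $\Omega_2$ be $G_S+F$ with all cycles balanced. Fix a tree $Y$ in $G_S$ in which each vertex of $N(S)$ is a leaf. A cycle of $(G-S)+F$ other than $F$ has an \emph{image} in $G$, obtained by replacing its path of $F$-edges, if any, by the path of $Y$ with the same ends. Give each cycle the bias of its image, and declare $F$ balanced if it is a triangle. Call the result $\Omega_1$.

If a theta subgraph of $\Omega_1$ contains the triangle $F$, its other two cycles have the same image. In any other theta the $F$-edges, if any, form a path. Replacing this path by the subtree of $Y$ joining its vertices preserves the dimension of the cycle space, so the three images form a theta. Thus $\Omega_1$ is a biased graph, and by Lemma~\ref{lem:ear} its sum with $\Omega_2$ is $\Omega$.

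At most one of two disjoint cycles uses $F$, so disjoint cycles have disjoint images. Each unbalanced cycle of $\Omega$ gives an unbalanced cycle of $\Omega_1$ on a subset of its vertices. Hence $\Omega_1$ is tangled.
\end{proof}

For the rest of this section, assume that $\Omega$ has at least four vertices and no pocket. Call $w$ a \emph{hub} if $\Omega-w$ has two blocking vertices. The next argument is adapted from~\cite[Lemma 5.4]{CP}.

\begin{lemma}\label{lem:cut}
If $|X|\le3$ and $G-X$ is disconnected, then $|X|=3$ and $X$ contains a hub. In particular, $G$ is $3$-connected.
\end{lemma}
\begin{proof}
For each component $S$ of $G-X$, the graph $G_S$ is unbalanced. As there are at least two components, each $G[S]$ is balanced. So some $w\in X$ has two classes to $S$, and $G[S+w]$ is unbalanced. Such subgraphs for different components must meet. Hence a single vertex $w$ serves for all $S$, and no other vertex serves for any. Thus every $G_S-w$ is balanced, and each unbalanced cycle of $G-w$ contains two vertices of $X-w$. There is such a cycle, so the lemma follows.
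\end{proof}

\begin{lemma}\label{lem:split}
Let $G[S]$ be connected and balanced, with $|N(S)|\ge2$. Suppose the edges leaving $S$ form exactly four classes. Obtain $G'$ from $G_S$ by giving each class its own outer end. Then every nonempty $S'\subseteq S$ has at least four neighbours in $G'$.
\end{lemma}
\begin{proof}
Suppose $S'$ has at most three. Then $S'\ne S$, so one of them is a vertex $v\in S$. Since $S'$ is not a pocket, the others are two copies of one vertex $x$. Then $\{v,x\}$ disconnects $G$, contrary to Lemma~\ref{lem:cut}.
\end{proof}

The ring in the next proof is an instance of Zaslavsky's description~\cite{Z0} of biased graphs with two blocking vertices.

\begin{lemma}\label{lem:wheel}
If $\Omega$ has a hub $w$, then it is a generalised wheel.
\end{lemma}
\begin{proof}
Let $y,z$ be blocking vertices of $\Omega-w$, and let $R$ be a component of $G-\{w,y,z\}$. Each of $y,z$ has only one class to $R$, so $w$ has at least two. Therefore both $G_R-w$ and $G-w-R$ are balanced. Their union is the $2$-connected unbalanced graph $G-w$, so each is a chain of blocks from $y$ to $z$. These blocks form a ring $G_1,\dots,G_k$ with $k\ge2$. By Lemma~\ref{lem:ear} all cycles around the ring have the same bias, so they are unbalanced.

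Let $G_i$ be a block other than an edge, meeting the rest of the ring in $a$ and $b$. Let $S$ be a component of $G_i-\{a,b\}$. As before, $w$ has at least two classes to $S$. Every $(a,b)$-path of $G_i$ extends to a cycle around the ring, and so meets every unbalanced cycle of $G[S+w]$. In particular, $S$ is the only component and $ab\notin E(G_i)$.

Extend the interiors of two internally disjoint $(a,b)$-paths to a partition of $S$ into two connected sets. Neither set receives two inequivalent edges from $w$. So $w$ has exactly two classes to $S$, and their sets of ends $X_i,Y_i$ are disjoint. Split $w$ accordingly into $w_1,w_2$. By Lemma~\ref{lem:split}, Theorem~\ref{thm:2paths} applies with $T=(a,w_1,b,w_2)$. Hence $(G_i,(a,X_i,b,Y_i))$ is planar. The required biases follow from Lemma~\ref{lem:ear}.
\end{proof}

\begin{lemma}\label{lem:pair}
If $\Omega$ has a blocking pair $\{x,y\}$ but no hub, then it is projective planar with a special pair or satisfies (T2).
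\end{lemma}
\begin{proof}
The graph $D=G-\{x,y\}$ is balanced, and by Lemma~\ref{lem:cut} it is connected and has no cutvertex. Both $x$ and $y$ have at least two classes to $D$. An \emph{$x$-path} is a path of $D$ joining the ends of two inequivalent edges at $x$; define \emph{$y$-paths} likewise. Every $x$-path meets every $y$-path. No vertex meets all $x$-paths, since $y$ is not a hub, and no vertex meets all $y$-paths. So none of these paths is a single vertex, and there are no parallel edges from $x$ or $y$ to $D$.

Suppose $x$ has at least three classes. Two disjoint $y$-paths would extend to a partition of $V(D)$ into two connected sets, one of which contains an $x$-path. So no two $y$-paths are disjoint. By Menger's theorem $y$ also has at least three classes, and the situation is symmetric.

If $y$ had four neighbours in $D$, we could choose two disjoint pairs of them with no class represented in both pairs. Two disjoint paths from one pair to the other would be $y$-paths. So $y$ has exactly three neighbours in $D$, and so does $x$. By Lemma~\ref{lem:link}(c) they are the same three. Any further vertices of $D$ would form a pocket, so $D$ is a triangle. Finally $x$ and $y$ are adjacent by Lemma~\ref{lem:cut}, and (T2) holds.

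We may now assume that $x$ and $y$ have exactly two classes each. Split them into $x,x'$ and $y,y'$. By Lemma~\ref{lem:split} and Theorem~\ref{thm:2paths}, the resulting graph $G'$ has a drawing in a disc with $x,y,x',y'$ in this order on the boundary. Let $H=G'-\{x',y'\}$, and let $X$ and $Y$ be the neighbourhoods of $x'$ and $y'$. Then $H$ is balanced and $(H,(x,y,X,Y))$ is planar. If $X\cap Y$ had two vertices, one of them together with $x',y'$ would separate the other from $x,y$, contrary to Lemma~\ref{lem:split}. At most one edge $xy$ is a balanced ear of $H$; add it to $H$ along the boundary. Lemma~\ref{lem:ear} now gives the biases required for a special pair.
\end{proof}

\section{Finding a balanced subgraph}\label{sec:balanced}

In this section and in Lemma~\ref{lem:projective} we assume that
\begin{equation}\tag{$*$}\label{eq:standing}
\text{$G$ is simple and $4$-connected, $|V(G)|\ge6$, and $\Omega$ has no blocking pair.}
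\end{equation}
We mostly use the connectivity in this form: a nonempty vertex set that omits at least four vertices has at least four neighbours.

\begin{lemma}\label{lem:tricoloured}
Let $\tri$ be a set of edge-disjoint balanced triangles that contains at least one of any two disjoint cycles. Then $\Omega$ is tricoloured and has at most nine vertices.
\end{lemma}
\begin{proof}
Replace the edges of each triangle in $\tri$ by a \emph{new} vertex joined to its three vertices. Call the vertices of $G$ \emph{old}. An old vertex now has degree at least three, or it has degree two and both its neighbours are new. Suppress the vertices of degree two, regarding them as points on edges. Two triangles of $\tri$ share at most one vertex, so the result is a simple graph $K$ of minimum degree at least three.

Each cycle of $G$ outside $\tri$ gives a cycle of $K$. Each cycle of $K$ arises in this way from a cycle with the same old vertices. So $K$ has no two disjoint cycles. Cycles of $G$ that give the same cycle of $K$ differ along balanced triangles, so they have a common bias, which we assign to that cycle of $K$. No two old vertices meet all unbalanced cycles of $K$.

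The theta property holds in $K$, because each theta of $K$ comes from a theta of $G$. To see this, restore the suppressed vertices and fix a shortest of the three paths. Then contract one edge of the theta at each new vertex, choosing it off that path at a branch vertex.

Apply Theorem~\ref{thm:lovasz}. If $K=K_5$, there are no new vertices and $G=K_5$, contrary to~\eqref{eq:standing}. If $K$ is a wheel, its centre and any old vertex on the rim meet all cycles. So the centre is new and $K=K_4$; by symmetry all four vertices are new. In the last case of the theorem, any two vertices of the class of size three meet all cycles. So two vertices of that class are new and have degree three, whence $K$ is a wheel or $K_{3,3}$.

Suppose $K=K_{3,3}$. Each side has at most one old vertex. Call an edge \emph{good} if the $4$-cycle avoiding its ends is unbalanced. For every vertex $v$, the theta $K-v$ is unbalanced; for new $v$, consider an unbalanced cycle avoiding two vertices of its triangle. So at least two edges at $v$ are good. The other edges therefore lie in a perfect matching, and the complement of that matching splits into two perfect matchings of good edges. One of these has no edge with two old ends. Write it as $\{v_iv_{i+3}:i\in I\}$, where $v_1\dots v_6$ is the cycle formed by the remaining edges and $v_{i+3}$ is new for $i\in I$. After rotating the indices, $I$ is $\{1,2,3\}$ or $\{1,3,5\}$.

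For $i\in I$, let $x_i$ be the old vertex on the edge $v_iv_{i+3}$, which may be $v_i$ itself. Let $H_{i+3}$ be the edge opposite $x_i$ in the triangle of $v_{i+3}$, and let $Y_i=V(H_{i+3})$. Let $H_i$ be the triangle of $v_i$ if $v_i$ is new, and the single vertex $v_i$ otherwise. If two of the $v_i$ are old, add the edge between them to one of their graphs $H_i$. These graphs form a ring with the required planarity, and each $H_{i+3}\cup E_i$ belongs to $\tri$. Let $I=\{i,j,k\}$. A cycle that must be unbalanced for $i,j$ gives a cycle of $K-v_{k+3}$ through $v_iv_{i+3}$ and $v_jv_{j+3}$. This is the $4$-cycle avoiding the good edge $v_kv_{k+3}$. So $\Omega$ is tricoloured.

If $K=K_4$, name its vertices $v_1,v_2,v_4,v_5$ and make the same definitions for $i=1,2$. Let $H_3=\{x_3\}$ and $H_6$ be the old vertices on $v_2v_4$ and $v_5v_1$, and let $Y_3=\emptyset$. Every cycle of $K$ is unbalanced, as it is the only cycle avoiding some two old vertices. Again $\Omega$ is tricoloured. In both cases there are at most nine old vertices.
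\end{proof}

A \emph{core} is a $2$-connected balanced subgraph, on at least four vertices, whose ears are all unbalanced. In a core $H$,
\begin{equation}\tag{$\dagger$}\label{eq:ears}
\text{the pairs of ends of two disjoint ears are not linked in $H$.}
\end{equation}
The next proof is a condensed form of that of~\cite[Lemma 6.2]{CP}.

\begin{lemma}\label{lem:criss}
If some core $H$ is not spanning, then $\Omega$ is a criss-cross.
\end{lemma}
\begin{proof}
Let $R=V(G)-V(H)$, and suppose first that $|R|\ge2$. By \eqref{eq:ears} and Lemma~\ref{lem:link}(c), $R$ does not contain two disjoint connected sets having at least three neighbours in $H$ each and at least four together. If $G[R]$ is disconnected, two components are such sets. If it is an edge, its ends are. If it has a cutvertex $v$, then one component of $G[R]-v$ and the rest of $R$ are. So $G[R]$ is $2$-connected.

If $|R|\ge4$, take four disjoint edges from $R$ to $H$. By Lemma~\ref{lem:link}(a), some splitting of them into pairs is linked both in $G[R]$ and in $H$, contrary to~\eqref{eq:ears}.

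So $G[R]$ is a triangle. Let $N_1,N_2,N_3$ be the neighbourhoods in $H$ of its vertices. Any two of them cover at least three vertices, and all three cover at least four. By the first paragraph they are therefore distinct pairs. If $N_1=\{a,b\}$ and $N_2=\{a,c\}$, choose $d\in N_3-\{a,b,c\}$. Then neither $ab|cd$ nor $ac|bd$ is linked, contrary to Lemma~\ref{lem:link}(a). So the $N_i$ are disjoint. By Lemma~\ref{lem:link}(b), the vertices of $N_2\cup N_3$ lie in four components of $H-N_1$. Then $N_2$ and $N_3$ are linked, contrary to~\eqref{eq:ears}.

Thus $R=\{w\}$. Let $U$ be the set of edges of $G-w$ outside $H$, and let $xy\in U$. Suppose $w$ has three or more neighbours other than $x,y$. By Lemma~\ref{lem:link}(b) they lie in distinct components of $H-\{x,y\}$. Since $G-\{w,x,y\}$ is connected, some $f\in U$ joins two components of $H-\{x,y\}$. Outside these two components $w$ has two neighbours, not both in $\{x,y\}$; say neither is $y$. Join them through $x$, and join the ends of $f$ through $y$. This contradicts~\eqref{eq:ears}.

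So $w$ has exactly four neighbours, and they include all ends of $U$. By~\eqref{eq:ears}, each edge of $U$ determines a splitting of $N(w)$ that is not linked, and there is at most one such splitting. No vertex covers $U$, as there is no blocking pair. Hence $N(w)=\{u_1,u_2,u_3,u_4\}$ and $U=\{u_1u_3,u_2u_4\}$. By Theorem~\ref{thm:2paths}, $(H,(u_1,u_2,u_3,u_4))$ is planar. Since $|V(G)|\ge6$, the graph $H-N(w)$ has a component, and it is adjacent to every $u_i$. With $u_2u_4$ it yields an unbalanced cycle disjoint from the triangle $wu_1u_3$. So this triangle is balanced, and so is $wu_2u_4$.
\end{proof}

\begin{lemma}\label{lem:planar}
Let $H$ be a spanning core and $U=E(G)-E(H)$. Then $H$ has a plane drawing with all ends of $U$ on the outer face.
\end{lemma}
\begin{proof}
Call the ends of $U$ \emph{terminals}, and call the two ends of an edge of $U$ \emph{partners}. A \emph{leaf} is a terminal with only one partner, and leaves with the same partner are \emph{twins}. No two edges of $U$ are linked in $H$, and no two vertices cover $U$. All paths and cycles below are in $H$. We construct a flat set of terminals step by step.

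\begin{claim}\label{cl:triangle}
$U$ does not contain a triangle $t_1t_2t_3$ and an edge $xy$ disjoint from it.
\end{claim}
\begin{cproof}
By Lemma~\ref{lem:link}(b), the $t_i$ would lie in distinct components $K_i$ of $H-\{x,y\}$. As $|V(G)|\ge6$, some component has vertices other than the $t_i$. These have at most three neighbours in $H$, so one of them, $v$, has a partner $v'$. We may assume $v'\ne y$. If two of the $K_i$ avoid $v$ and $v'$, join their vertices $t_i$ through $y$, and join $v$ to $v'$ through $x$. Otherwise, say $v\in K_1$ and $v'\in K_2$. Take disjoint paths from $v$ and $t_1$ to $\{x,y\}$, and extend them to $v'$ and $t_3$ respectively. Either way two edges of $U$ are linked.
\end{cproof}

\begin{claim}\label{cl:insert}
Suppose there is a $W$-cycle, and $t\notin W$ has a partner $x\in W$. Suppose that $U$ has an edge within $W-x$, and that each $s\in W-x$ has a partner $s'\in W$ such that $t$ has a partner $t'\in W-\{s,s'\}$. Then $t$ can be inserted in the order of $W$ so that it is pinned and there is a $(W+t)$-cycle. Its position depends only on its partners in $W$.
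\end{claim}
\begin{cproof}
Choose $s'\ne x$ whenever possible, and in that case take $t'=x$. Let $C$ be any $W$-cycle. Since $ss'$ and $tt'$ are not linked, all feet of $t$ lie on the arc between $s$ and $s'$ that avoids $t'$. None of these arcs has $x$ in its interior, and at least one avoids $x$. So their intersection is a path with no interior vertex in $W$. It is therefore a gap, and the order of $W$ determines which one. If $t\notin V(C)$, reroute this gap along an ear through $t$.
\end{cproof}

Let $M$ be a maximal matching of $U$ that matches each partner of a leaf to a leaf. Then $|M|\ge2$. Let $T_0$ consist of $V(M)$ and all terminals that are not leaves.

\begin{claim}\label{cl:flat}
$T_0$ is flat in some order.
\end{claim}
\begin{cproof}
Start with a cycle through the ends of one edge of $M$, and add the other edges of $M$ one by one. Let $W$ be the set of ends so far, $C$ a $W$-cycle, and $tt'$ the next edge.

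We first show that some $W$-cycle contains $t$ or $t'$. Suppose not. Then $t$ and $t'$ lie in different components of $H-V(C)$, by~\eqref{eq:ears}. Take ears $P$ and $P'$ of $C$ through $t$ and $t'$. Both open arcs between the ends of $P$ meet $W$, since otherwise we could reroute $C$ along $P$. As no two edges of $M$ are linked, some $ss'\in M$ within $W$ alternates with the ends of $P$. A foot of $t'$ other than $s,s'$ would now link $tt'$ with $ss'$. So $P'$ has ends $s,s'$. By symmetry the ends of $P$ are also matched in $M$. Then $P$ and $P'$ link two edges of $M$, a contradiction.

So there is a $(W+t')$-cycle, say. Claim~\ref{cl:insert} inserts $t$, and shows that both $t$ and $t'$ are pinned in $W'=W+t+t'$. By~\eqref{eq:ears}, $tt'$ alternates with every edge of $M$ within $W$. So $W'$ is flat, by~\eqref{eq:ears} if $|W|=2$ and by Lemma~\ref{lem:flat} otherwise.

Now add the vertices $t\in T_0-V(M)$ one by one. Each has at least two partners, all in $V(M)$. Its set of partners is not the pair of ends of an edge of $M$: some edge of $U$ would avoid that pair, and hence also $t$, contrary to Claim~\ref{cl:triangle}. So Claim~\ref{cl:insert} applies with any partner $x$ of $t$. Indeed, for $s\in V(M)$ take $ss'\in M$, and for any other $s$ take a partner $s'\ne x$. Lemma~\ref{lem:flat} again preserves flatness.
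\end{cproof}

Each terminal $y'\notin T_0$ is a twin of a leaf $y$ with $xy\in M$ for some $x$. If there is such a terminal then $|T_0|\ge5$, since otherwise $x$ and one end of the other edge of $M$ would cover $U$. So $T_0-y$ is flat. By Claim~\ref{cl:insert} and Lemma~\ref{lem:flat}, putting $y'$ in the place of $y$ keeps $T_0$ flat. The new set corresponds to the matching $M-xy+xy'$, so this step can be repeated. Thus $T_0$ stays flat, in the same order, whichever representatives of the sets of twins we use.

For each vertex $x$ whose partners include at least two leaves, add to $H$ a vertex $x^*$ adjacent to those leaves. Call the resulting graph $H^*$. Obtain $T$ from $T_0$ by putting each $x^*$ in the place of the corresponding representative. By the last paragraph, $H^*$ and $T$ satisfy the hypothesis on paths in Theorem~\ref{thm:2paths}.

Suppose a nonempty set $S\subseteq V(H^*)-T$ has at most three neighbours in $H^*$. Then it has at most three in $G$, so it omits at most three vertices of $G$. It omits $Z=T\cap V(G)$, which covers $U$. Hence $|Z|=3$ and $S=V(G)-Z$. Each $z\in Z$ has a partner in $S$, since $Z-z$ does not cover $U$. So $S$ has three neighbours $z^*$ in $H^*$, and a fourth because $H$ is connected. This is a contradiction. Now apply Theorem~\ref{thm:2paths} and delete the added vertices.
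\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{lemma}\label{lem:projective}
Assume~\eqref{eq:standing}. If $\Omega$ has a spanning core $H$, then it is a projective planar signed graph, a criss-cross, or a tricoloured graph on at most nine vertices.
\end{lemma}
\begin{proof}
Let $U=E(G)-E(H)$, and draw $H$ as in Lemma~\ref{lem:planar}, with outer cycle $C$. By~\eqref{eq:ears}, disjoint edges of $U$ cross when viewed as chords of $C$. Common ends can be pulled slightly apart so that all the chords cross. Hence we can write $U=\{f_1,\dots,f_m\}$ with $f_i=v_iv_{i+m}$, where $v_1,\dots,v_{2m}$ lie on $C$ in this order and consecutive ones may coincide.

Draw $U$ through a crosscap outside $C$. This embeds $G$ in the projective plane, and the contractible cycles are those with an even number of edges in $U$. We identify faces with their boundaries. The faces of $H$ inside $C$ are \emph{inner}. Every other face consists of two cyclically consecutive edges $f_i,f_{i+1}$ and two arcs $[v_i,v_{i+1}]$ and $[v_{i+m},v_{i+m+1}]$ of $C$, its \emph{sides}. The two sides are disjoint, since no vertex covers $U$. So all faces are cycles.

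Call a face \emph{bad} if it is unbalanced; no inner face is bad. A disc bounded by an unbalanced cycle contains a bad face. Indeed, if the cycle is not a face, split the disc along an ear, and use the theta property and induction.

Suppose there is no bad face, so that all contractible cycles are balanced. Let $Z$ be any balanced cycle, and extend it to a maximal balanced subgraph $L$. Then $L$ is connected and spanning, and $L\ne G$. By Lemma~\ref{lem:ear}, no face has exactly one edge outside $L$. So the edges outside $L$ contain a cycle of the dual graph. This closed curve misses $L$, so it is nonseparating and hence noncontractible. As $Z$ misses it, $Z$ is contractible. Thus $\Omega$ is the projective planar signed graph $(G,U)$.

From now on there is a bad face. The pairs in the next claim correspond to the diagonal $2$-vertex-cuts of~\cite[Lemma 7.3]{CP}.

\begin{claim}\label{cl:noose}
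Each bad face $F$ has vertices $c,d$, one in each side, on a common inner face. For any such $c,d$, every cycle avoiding them bounds a disc avoiding them, and some bad face avoids them.
\end{claim}
\begin{cproof}
We may assume $F$ contains $f_m$ and $f_1$. If $f_j$ meets $F$, then either $v_j=v_1$ or $v_{j+m}=v_{m+1}$, or else $v_j=v_m$ or $v_{j+m}=v_{2m}$. Since $f_1$ and $f_2$ are not parallel, one vertex covers all edges of the first kind. Similarly, one vertex covers all edges of the second kind. So some $f_j$ is disjoint from $F$. Its ends are not joined by a path of $H-V(F)$. By planarity, some inner face meets both sides of $F$.

Given $c$ and $d$, there is a noncontractible closed curve, through $F$ and that inner face, that meets $G$ only in $c$ and $d$. A cycle that avoids the curve bounds a disc that avoids it. As $\{c,d\}$ is not a blocking pair, some such disc contains a bad face.
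\end{cproof}

\begin{claim}\label{cl:face}
Some inner face $\Phi$ meets both sides of every bad face.
\end{claim}
\begin{cproof}
Take $F,c,d$ as in Claim~\ref{cl:noose}, with inner face $\Phi$. Take a bad face avoiding $c,d$, and let $c',d'$ be its vertices from Claim~\ref{cl:noose}. Then $c,c',d,d'$ are distinct and alternate on $C$, so the inner face containing $c',d'$ is also $\Phi$. Curves from a point of $\Phi$ to these four vertices cut $H$ into four quarters, and every other inner face lies in one quarter. The sides of any further bad face lie in opposite quarters. An inner face other than $\Phi$ that meets two opposite quarters meets them only within $\{c,c',d,d'\}$, and these vertices lie on $\Phi$. Now apply Claim~\ref{cl:noose}.
\end{cproof}

In each side of each bad face choose a vertex of $\Phi$, called a \emph{corner}. Do this so that the four distinct vertices found above are corners. Curves from a point of $\Phi$ to the corners cut $H$ into a ring of connected \emph{pieces}, one between each two consecutive corners. If these corners coincide, the piece is a single vertex.

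The set $U'$ of edges of $U$ between two consecutive bad faces joins two disjoint opposite pieces $A$ and $A'$. Call $A\cup A'\cup U'$ a \emph{sector}. It is balanced by Lemma~\ref{lem:ear}, because each edge of $U'$ after the first closes a balanced face. Call the sector \emph{thin} if the edges of $U'$ have a common end $w$, say in $A$. In that case $4$-connectivity shows that
\begin{equation}\tag{$\ddagger$}\label{eq:thin}
\text{$V(A)$ consists of $w$ and the corners of $A$, and $V(A')$ consists of its corners.}
\end{equation}

\noindent\textbf{Case 1:} every sector is thin.

Let $\tri$ be the set of faces other than $\Phi$ and the bad faces. Each of them lies in $A$ or in $A'\cup U'$ for some sector. By~\eqref{eq:thin} they are edge-disjoint balanced triangles. So a disc bounded by a cycle outside $\tri$ contains a face outside $\tri$. Moreover, any two faces outside $\tri$ meet, and each contains a pair $c,d$ as in Claim~\ref{cl:noose}.

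Suppose $Z,Z'\notin\tri$ are disjoint cycles. One of them, say $Z$, bounds a disc $\Delta$ disjoint from the other. This disc contains a face outside $\tri$, and so a pair $c,d$. Then $Z'$ bounds a disc avoiding $c,d$, which must be disjoint from $\Delta$. It too contains a face outside $\tri$, a contradiction. So Lemma~\ref{lem:tricoloured} applies.

\medskip
\noindent\textbf{Case 2:} some sector $K=B\cup B'\cup U''$ is not thin.

Let $F,F'$ be the bad faces bounding $K$. They share a vertex $w$, so all the $v_i$ between some side of $F$ and some side of $F'$ equal $w$. As $w$ does not cover $U''$, these $v_i$ include an end of each edge of $U-U''$. Thus $w$ lies on every bad face, and by Claim~\ref{cl:noose} it is not a corner. A third bad face would have $\{w\}$ as a side, making $w$ a corner. So there is just one other sector $A\cup A'\cup U'$, and it is thin, with $w\in V(A)$.

Name the corners $c,d$ on $F$ and $c',d'$ on $F'$ so that $A,B,A',B'$ run from $c$ to $c'$, from $c'$ to $d$, from $d$ to $d'$, and from $d'$ to $c$, respectively. By~\eqref{eq:thin}, $A'$ is the edge $dd'$ and $N(w)=\{c,c',d,d'\}$. Since $\{w,d\}$ is not a blocking pair, $cc'$ is an edge of $A$. So $K=G-w-\{cc',dd'\}$. We show that $K$ is a core.

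Suppose $v$ is a cutvertex of $K$, say with $v\notin V(B')$. As $H$ is $2$-connected, each component of $B-v$ contains $c'$ or $d$. As $v$ does not cover $U''$, one of these components is joined to $B'$. So a component of $K-v$ that misses $B'$ contains exactly one corner. Its neighbours in $G$ are among $v$, $w$ and one of $c,d'$, and these separate it from the other of $c,d'$. This contradicts~\eqref{eq:standing}. Hence $K$ is $2$-connected.

There are eight ears of $K$. Each of $cc'$, $dd'$, $cwc'$, $c'wd$ and $cwd'$ forms, with a path of $K$, a cycle having exactly one edge in $U$. The ears $cwd$ and $c'wd'$ are completed in $K$ to $F$ and $F'$. So these seven ears are unbalanced. The face $wdd'$ is balanced, so $dwd'$ has the same bias as $dd'$. Thus $K$ is a core that is not spanning, and Lemma~\ref{lem:criss} applies.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
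By Lemma~\ref{lem:pocket} we may assume that $\Omega$ has at least four vertices and no pocket. By Lemmas~\ref{lem:wheel} and~\ref{lem:pair} we may assume that it has no hub and no blocking pair. Then $G$ is simple, since the ends of two parallel edges would be a blocking pair. It has at least five vertices, since deleting two leaves a cycle. So it is $4$-connected by Lemma~\ref{lem:cut}. If $|V(G)|=5$, then $G=K_5$ and (T2) holds. Otherwise~\eqref{eq:standing} holds.

If all balanced cycles are triangles, they are edge-disjoint by the theta property, and Lemma~\ref{lem:tricoloured} applies with $\tri=\bal$. Otherwise extend a balanced cycle of length at least four to a maximal $2$-connected balanced subgraph. By Lemma~\ref{lem:ear} this is a core, and Lemma~\ref{lem:criss} or Lemma~\ref{lem:projective} completes the proof. The outcomes (T1e) and (T1g) were never used, and (T1h) arose only from Lemma~\ref{lem:tricoloured}.
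\end{proof}

\begin{thebibliography}{99}
\bibitem{Bol} B. Bollob\'as, \emph{Extremal Graph Theory}, Academic Press, 1978.
\bibitem{CP} R. Chen and I. Pivotto, Biased graphs with no two vertex-disjoint unbalanced cycles, arXiv:1403.1919.
\bibitem{FKMPW} J.-O. Fr\"ohlich, K. Kawarabayashi, T. M\"uller, J. Pott and P. Wollan, Linkages in large graphs of bounded tree-width, arXiv:1402.5549.
\bibitem{KO} K. Kawarabayashi and K. Ozeki, A simpler proof for the two disjoint odd cycles theorem, \emph{J. Combin. Theory Ser. B} 103 (2013), 313--319.
\bibitem{Lov} L. Lov\'asz, On graphs not containing independent circuits (in Hungarian), \emph{Mat. Lapok} 16 (1965), 289--299.
\bibitem{RS} N. Robertson and P. D. Seymour, Graph minors. IX. Disjoint crossed paths, \emph{J. Combin. Theory Ser. B} 49 (1990), 40--77.
\bibitem{Sey} P. D. Seymour, Disjoint paths in graphs, \emph{Discrete Math.} 29 (1980), 293--309.
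\bibitem{Sli} D. Slilaty, Projective-planar signed graphs and tangled signed graphs, \emph{J. Combin. Theory Ser. B} 97 (2007), 693--717.
\bibitem{Tho} C. Thomassen, 2-linked graphs, \emph{European J. Combin.} 1 (1980), 371--378.
\bibitem{Z0} T. Zaslavsky, Vertices of localized imbalance in a biased graph, \emph{Proc. Amer. Math. Soc.} 101 (1987), 199--204.
\bibitem{Z1} T. Zaslavsky, Biased graphs. I. Bias, balance, and gains, \emph{J. Combin. Theory Ser. B} 47 (1989), 32--52.
\bibitem{Z2} T. Zaslavsky, Biased graphs. II. The three matroids, \emph{J. Combin. Theory Ser. B} 51 (1991), 46--72.
\end{thebibliography}

\end{document}
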